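\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}

\title[Subnormal roots of quasinormal operators by convexity]
{A proof by convexity that subnormal $n$th roots of quasinormal
operators are quasinormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Pietrzycki and J. Stochel showed that a subnormal operator $A$
with a quasinormal power is quasinormal. We derive this in half a
page from the convexity of the sequence
$\{\|A^kh\|^2\}_{k=0}^\infty$. The argument needs only the
hyponormality of $A$, and it quotes nothing but the spectral theorem
for positive operators. The same method yields a common
generalization of two recent theorems on paranormal and class~A
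operators.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a bounded linear operator on a complex Hilbert space
$\hh$. One calls $A$ \emph{quasinormal} if it commutes with $A^*A$,
\emph{subnormal} if it extends to a normal operator on a Hilbert
space containing $\hh$, \emph{hyponormal} if $AA^*\Le A^*A$, and
\emph{paranormal} if $\|Ah\|^2\Le\|A^2h\|\|h\|$ for all $h\in\hh$.
Each of these properties implies the next one.

R. E. Curto, S. H. Lee and J. Yoon \cite[Problem~1.1]{CLY} asked
whether a subnormal operator with a quasinormal square has to be
quasinormal. P. Pietrzycki and J. Stochel settled the question for
all powers.

\begin{theorem}[{\cite[Theorem~1.2]{PS21}}]\label{main}
If $A$ is subnormal and $A^n$ is quasinormal for some integer
$n\Ge 2$, then $A$ is quasinormal.
\end{theorem}

The two proofs in \cite{PS21} combine Embry's characterization of
quasinormality with, respectively, the case of equality in Hansen's
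inequality and the determinacy of a moment problem. A further proof,
through conditionally positive definite operators, is given in
\cite[Section~5]{JJPS}. The simplest earlier proof known to us is
that of H. Stankovi\'c \cite{Sta23}.\footnote{Our account of
\cite{Sta23} is from memory.} He works with a normal extension $N$ of
$A$ and quotes two theorems. One is the criterion that $A$ is
quasinormal if and only if $N^*N$ leaves $\hh$ invariant (see
\cite[Chapter~II, \S3]{Con91}), used in one direction for $A^n$ and in
the other for $A$. The other is that a positive operator and its
$n$th power have the same commutant.

The first proof in Section~\ref{proofs}, which is the main
contribution of this note, dispenses with the extension, the
criterion and the commutant theorem. It rests on the inequality
\begin{equation*}
\|A^2h\|^2-\|A^*Ah\|^2\Le\|h-A^{*n}A^nh\|^2,\quad h\in\hh,
\end{equation*}
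which comes from comparing two second differences of a convex
sequence of numbers. The left-hand side vanishes identically exactly
when $A$ is quasinormal. After $A$ is rescaled, the right-hand side is
small on any narrow spectral subspace of $A^{*n}A^n$, and it remains
to add up the pieces. Subnormality enters only through
$AA^*\Le A^*A$, so the same lines prove Theorem~\ref{main} for
hyponormal operators. That case is beyond the reach of normal
extensions. It was previously obtained from the theorem for operators
of class~A, that is, those with $A^*A\Le(A^{*2}A^2)^{1/2}$
\cite[Theorem~1.2]{PS23}.

Thus the first proof is simpler in what it assumes and in what it
quotes. It does not take fewer lines than Stankovi\'c's deduction once
his two quoted theorems are granted. For readers who measure by
length, we add a second proof, the shortest we know, in which a single
norm identity removes the criterion from his argument. The idea of
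that proof is his, and we claim only the abridgement.

In Section~\ref{general} we adapt the first proof to paranormal
operators. The outcome contains \cite[Theorem~4.1]{PS21}, the theorem
of J.-B. Zhou and S. Yang that paranormal roots of quasinormal
operators are quasinormal \cite[Theorem~4.12]{ZY}, and Pietrzycki's
flatness theorem \cite[Theorem~1.3]{Pie26}.

The ingredients of the first proof have precedents. The convexity we
use is the easy half of T. Ando's description of paranormal operators
\cite{And72}. Second differences for $A$ and for $A^n$ are related in
\cite[Section~4]{JJPS}, by means of representing measures. The last
step is a variant of the fact that the ranges of $T-zI$,
$z\in\mathbb C$, have trivial intersection when $T$ is normal (see
\cite{Put71}). A fine spectral partition followed by the
Cauchy--Schwarz inequality also appears in \cite[Section~4]{ZY}.

\section{Preliminaries}
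All operators below are bounded. Three standard facts will be needed.

First, a subnormal operator $A$ is hyponormal. Indeed, if $N$ is a
normal extension of $A$ and $P$ is the orthogonal projection onto
$\hh$, then $\|A^*h\|=\|PN^*h\|\Le\|Nh\|=\|Ah\|$ for $h\in\hh$.

Second, if $A^n$ is quasinormal and $Q=A^{*n}A^n$, then
$A^{*2n}A^{2n}=A^{*n}QA^n=Q^2$, and so
\begin{equation}\label{square}
\|A^{2n}h\|=\|Qh\|,\quad h\in\hh.
\end{equation}

Third, if $E$ is the spectral measure of a positive operator $Q$, $J$
is a bounded interval and $f$ is a polynomial, then
\begin{equation}\label{spectral}
\|f(Q)h\|\Le\sup_{x\in J}|f(x)|\,\|h\|,\quad h\in E(J)\hh.
\end{equation}

\section{Proofs of the main theorem}\label{proofs}
Throughout this section $Q=A^{*n}A^n$. We begin with the argument by
convexity, which is valid for every hyponormal $A$.

\begin{proof}[First proof of Theorem~\ref{main}]
Put $C=A^*A-AA^*\Ge0$ and $X=C^{1/2}A$. Since $CA=(A^*A)A-A(A^*A)$, it
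suffices to show that $X=0$.

Fix $h\in\hh$, and let $a_k=\|A^kh\|^2$ and $d_k=a_{k+1}-a_k$. As
$\|Xh\|^2=a_2-\|A^*Ah\|^2$, we have
\begin{equation*}
d_1-d_0=a_0-2a_1+a_2=\|Xh\|^2+\|h-A^*Ah\|^2.
\end{equation*}
The same identity with $A^kh$ in place of $h$ gives $d_k\Le d_{k+1}$
for all $k\Ge0$. Hence
\begin{equation*}
\|Xh\|^2\Le d_1-d_0\Le\sum_{k=0}^{n-1}(d_{n+k}-d_k)
=a_0-2a_n+a_{2n}\overset{\eqref{square}}{=}\|h-Qh\|^2.
\end{equation*}
Applying this to $t^{-1/2}A$, which satisfies the same hypotheses, we
obtain
\begin{equation}\label{key}
\|Xh\|\Le t\,\|h-t^{-n}Qh\|,\quad h\in\hh,\ t>0.
\end{equation}

We may assume that $\|A\|\Le1$, so that $0\Le Q\Le I$. Given an integer
$m\Ge1$, cut $[0,1]$ at the points $(j/m)^n$ into consecutive disjoint
intervals $J_1,\ldots,J_m$, and let $h_j=E(J_j)h$, where $E$ is the
spectral measure of $Q$. For $t=j/m$ and $x\in J_j$, Bernoulli's
inequality gives
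\begin{equation*}
0\Le t(1-t^{-n}x)\Le\frac jm\Big(1-\Big(1-\frac1j\Big)^n\Big)
\Le\frac nm.
\end{equation*}
Thus $\|Xh_j\|\Le\frac nm\|h_j\|$ by \eqref{key} and \eqref{spectral}.
The vectors $h_j$ are orthogonal and their sum is $h$, so by the
Cauchy--Schwarz inequality
\begin{equation*}
\|Xh\|\Le\frac nm\sum_{j=1}^m\|h_j\|\Le\frac{n}{\sqrt m}\,\|h\|.
\end{equation*}
Letting $m\to\infty$, we get $X=0$.
\end{proof}

Next comes the abridged form of Stankovi\'c's argument \cite{Sta23}.

\begin{proof}[Second proof of Theorem~\ref{main}]
Let $N$ be a normal extension of $A$, let $P$ be the orthogonal
projection onto $\hh$, and put $D=N^*N$. For $h\in\hh$ we have
$PD^nh=PN^{*n}A^nh=Qh$ and
\begin{equation*}
\|D^nh\|=\|N^{2n}h\|\overset{\eqref{square}}{=}\|Qh\|=\|PD^nh\|,
\end{equation*}
so $D^nh\in\hh$. By the Weierstrass theorem, $D=(D^n)^{1/n}$ is a norm
limit of polynomials in $D^n$, and hence $D\hh\subset\hh$. Therefore
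$A^*A=D|_{\hh}$, and this operator commutes with $A=N|_{\hh}$.
\end{proof}

\section{A generalization and its consequences}\label{general}
Theorem~\ref{main} does not depend on this section. Here we show that
the method of the first proof survives a weakening of both hypotheses.

\begin{theorem}\label{para}
Let $A$ be a paranormal operator and $B$ a positive operator on $\hh$.
Suppose that $A^{*n}A^n=B^n$ and $A^{*r}A^r=B^r$ for some integers
$1\Le n<r$ with $r\Ge3$. Then $A$ is quasinormal and $B=A^*A$.
\end{theorem}

If $n,\kappa\Ge2$ are integers and $T=A^n$ satisfies
$T^{*\kappa}T^\kappa=(T^*T)^\kappa$, we may take $B=(T^*T)^{1/n}$ and
$r=\kappa n$. This extends \cite[Theorem~4.1]{PS21} from subnormal to
paranormal operators, and for $\kappa=2$ it gives
\cite[Theorem~4.12]{ZY}. The choice $r=n+1$ extends
\cite[Theorem~1.3]{Pie26} from class~A to the larger class of
paranormal operators. The condition $r\Ge3$ cannot be dropped: there
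are non-quasinormal operators with $A^{*2}A^2=(A^*A)^2$
\cite[Example~5.5]{JJS}, and they are paranormal because
$\|Ah\|^2\Le\|A^*Ah\|\|h\|=\|A^2h\|\|h\|$.

We first isolate the partition step, which will be used twice.

\begin{lemma}\label{cut}
Let $E$ be the spectral measure of an operator $B$ with
$0\Le B\Le I$, let $Z$ be an operator on $\hh$, and let $c\Ge0$. If
$\|Zh\|\Le c\varepsilon\|h\|$ whenever $0<\varepsilon\Le t\Le1$ and
$h\in E([t-\varepsilon,t])\hh$, then $Z=0$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into disjoint intervals $J_1,\ldots,J_m$ of length $1/m$.
For every $h\in\hh$ we have
$\|Zh\|\Le\frac cm\sum_j\|E(J_j)h\|\Le\frac{c}{\sqrt m}\|h\|$. Now let
$m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{para}]
Rescaling $A$ and $B$, we may assume that $\|A\|\Le1$, and then
$0\Le B\Le I$. Let $E$ be the spectral measure of $B$. For $k\Ge0$ and
$0<t\Le1$, put $M_k=A^{*k}A^k$ and
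\begin{equation*}
R_k(t)=M_{k+2}-2tM_{k+1}+t^2M_k,\qquad
Z_k=M_{k+2}-2M_{k+1}B+M_kB^2.
\end{equation*}
Paranormality gives $2t\|Ah\|^2\Le\|A^2h\|^2+t^2\|h\|^2$, that is,
$R_0(t)\Ge0$. Since $R_k(t)=A^{*k}R_0(t)A^k$ and $0\Le M_k\Le I$, it
follows that $0\Le R_k(t)\Le2I$.

Let $0<\varepsilon\Le t\Le1$, and let $h\in E([t-\varepsilon,t])\hh$ be
a unit vector. Put $a_k=t^{-k}\|A^kh\|^2$ and $d_k=a_{k+1}-a_k$. Then
\begin{equation}\label{incr}
d_{k+1}-d_k=t^{-k-2}\langle R_k(t)h,h\rangle\Ge0,\quad k\Ge0.
\end{equation}
As $r\Ge3$, we have $d_2\Le d_{r-1}$, and hence
\begin{equation*}
d_2-d_0\Le\sum_{i=0}^{n-1}\sum_{j=n}^{r-1}(d_j-d_i)
=na_r-ra_n+(r-n)a_0=\langle g(B/t)h,h\rangle,
\end{equation*}
where $g(x)=nx^r-rx^n+r-n$. Since $g(1)=g'(1)=0$, there is a constant
$c$, depending only on $n$ and $r$, such that $|g(x)|\Le c(1-x)^2$ on
$[0,1]$. By \eqref{spectral}, $d_2-d_0\Le c\varepsilon^2/t^2$. Together
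with \eqref{incr}, this yields
\begin{equation*}
\|R_k(t)h\|^2\Le2\langle R_k(t)h,h\rangle\Le2c\varepsilon^2,
\quad k=0,1.
\end{equation*}
Moreover,
\begin{equation*}
\|Z_kh-R_k(t)h\|\Le2\|(B-tI)h\|+\|(B^2-t^2I)h\|\Le4\varepsilon.
\end{equation*}
Lemma~\ref{cut} now shows that $Z_0=Z_1=0$.

In particular, $2M_1B=M_2+B^2$ is selfadjoint. So $M_1$ commutes with
$B$, and
\begin{equation*}
0\Le R_0(t)=(M_1-tI)^2-(M_1-B)^2,\quad 0<t\Le1.
\end{equation*}
Thus $\|(M_1-B)h\|\Le\|(M_1-tI)h\|$ for all $h\in\hh$, and
Lemma~\ref{cut}, applied with the spectral measure of $M_1$, gives
$M_1=B$. The equalities $Z_0=Z_1=0$ then give $M_2=B^2$ and $M_3=B^3$.
Consequently $A^*BA=M_2=B^2$ and $A^*B^2A=M_3=B^3$, whence
\begin{equation*}
(BA-AB)^*(BA-AB)=A^*B^2A-(A^*BA)B-B(A^*BA)+B^3=0.
\end{equation*}
Hence $A$ commutes with $B=A^*A$.
\end{proof}

\end{document}
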